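\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Four}{\mathscr{F}}
\newcommand{\Wt}{\mathscr{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Multilinear Rihaczek distributions: a short proof]
{A short proof of the boundedness criteria for multilinear Rihaczek distributions on Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhao characterized the boundedness of multilinear Rihaczek distributions from Wiener amalgam spaces to modulation and Fourier modulation spaces, showed that it improves itself, and found the sharp exponents. We give a short proof of these results for the same exponents and weights. The self-improvement comes from a pointwise majorization: for a band-limited window and $r,s<\infty$, the short-time Fourier transform of a Schwartz function is dominated by those of $3^d$ functions whose $W(L^r,L^s_\mu)$ norms are controlled by its $W(L^2,L^s_\mu)$ norm. The argument uses no Gabor expansion, sampling theorem or interpolation.
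\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $m\ge1$. A symbol $\sigma\in\Sch'(\R^{(m+1)d})$ defines an $m$-linear pseudodifferential operator, acting on Schwartz functions $\vec f=(f_1,\dots,f_m)$ by
\[
K_\sigma\vec f(y)=\int_{\R^{md}}\sigma(y,\vec\eta)\prod_{j=1}^m\widehat{f_j}(\eta_j)\,e^{2\pi iy\cdot(\eta_1+\dots+\eta_m)}\,d\vec\eta .
\]
One has $\langle K_\sigma\vec f,f_0\rangle=\langle\sigma,R_m(f_0,\vec f)\rangle$, where
\[
R_m(f_0,\vec f)(y,\vec\eta)=f_0(y)\prod_{j=1}^m\overline{\widehat{f_j}(\eta_j)}\;e^{-2\pi iy\cdot(\eta_1+\dots+\eta_m)}
\]
is the multilinear Rihaczek distribution. Bounds for $K_\sigma$ over a whole symbol space are therefore dual to bounds for $R_m$.

For $m=1$, Sj\"ostrand \cite{Sj} proved $L^2$ boundedness for a class of rough symbols, later identified with the modulation space $M^{\infty,1}$ of Feichtinger \cite{Fe}. Gr\"ochenig and Heil \cite{GH} extended this to operators acting on modulation spaces, and B\'enyi, Gr\"ochenig, Heil and Okoudjou \cite{BGHO} treated multilinear operators. Cordero and Nicola \cite{CN} determined when all linear operators with symbols in $M^{p,q}$ are bounded on a given Wiener amalgam space $W(L^r,L^s)$.

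Guo and Zhao \cite{GZ} solved the multilinear problem with weights and with exponents in $(0,\infty]$. They write BRWM and BRWF for the boundedness of $R_m$ from Wiener amalgam spaces to modulation spaces and to Fourier modulation spaces, respectively. Our purpose is to give a simpler proof of their four main theorems \cite[Theorems 1.1--1.4]{GZ}, which we now state.

The spaces and the weight class $\Wt$ are defined in Section 2. Throughout, $p,q,p_j,q_j\in(0,\infty]$ and $\mu_j,v_j\in\Wt(\R^d)$ for $0\le j\le m$. We put
\[
v(z)=\prod_{j=0}^mv_j(z_j),\qquad v'(z)=\prod_{j=1}^mv_j(z_j),\qquad z=(z_0,\dots,z_m).
\]
As in \cite{GZ}, boundedness and inclusions refer to norm inequalities for Schwartz functions. For $L^r(B_\delta)$, where $B_\delta$ is the open ball of radius $\delta$ about the origin, they refer to functions in $C_c^\infty(B_\delta)$.

\begin{theorem}[Characterization of BRWM]\label{T1}
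The following are equivalent.
\begin{enumerate}[(1)]
\item $R_m:\prod_{j=0}^mW(L^{p_j},L^{q_j}_{\mu_j})\to M^{p,q}_{v\otimes1}(\R^{(m+1)d})$ is bounded.
\item $R_m:\prod_{j=0}^mL^{p_j}(B_\delta)\to M^{p,q}_{v'\otimes1}(\R^{(m+1)d})$ is bounded for some $\delta>0$, and all sequences $b_j$ on $\Z^d$ satisfy
\[
\bigg\|\Big\|v_0(k)b_0(k)\prod_{j=1}^mb_j(k+l_j)\Big\|_{\ell^p_k(\Z^d)}\bigg\|_{\ell^q_{\vec l}(\Z^{md})}\lesssim\prod_{j=0}^m\|b_j\|_{\ell^{q_j}_{\mu_j}} .
\]
\end{enumerate}
If all $p_j,q_j$ are finite, these are also equivalent to each of the two statements obtained from them by replacing every $p_j$ by $p_j\wedge2$ and $p$ by $p\wedge q$.
\end{theorem}

For the unweighted case, write $\rho(r)=1-\frac1{r\wedge2}$ and $\rho_j=\rho(p_j)$.

\begin{theorem}[Sharp exponents of BRWM]\label{T2}
Let $\Lambda=\{0\le j\le m:\rho_j\le1/p\}$. Then $R_m:\prod_{j=0}^mW(L^{p_j},L^{q_j})\to M^{p,q}$ is bounded if and only if
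\begin{gather}
\frac1q\le\rho_j\quad(0\le j\le m),\label{c1}\\
\frac{|\Lambda|-1}p+\frac1q\le\sum_{j\in\Lambda}\rho_j\quad\text{if }\Lambda\ne\emptyset,\label{c2}\\
q_j\le q\quad(0\le j\le m),\label{c3}\\
\frac1p+\frac mq\le\sum_{j=0}^m\frac1{q_j}.\label{c4}
\end{gather}
\end{theorem}

\begin{theorem}[Characterization of BRWF]\label{T3}
The following are equivalent.
\begin{enumerate}[(1)]
\item $R_m:\prod_{j=0}^mW(L^{p_j},L^{q_j}_{\mu_j})\to\Four M^{p,q}_{1\otimes v}(\R^{(m+1)d})$ is bounded.
\item $W(L^{p_0},L^{q_0}_{\mu_0})\subset\Four M^{p,q}_{1\otimes v_0}$, and $W(L^{p_j},L^{q_j}_{\mu_j})\subset M^{p,q}_{1\otimes v_j}$ for $1\le j\le m$.
\end{enumerate}
If all $p_j,q_j$ are finite, these are also equivalent to each of the two statements obtained from them by replacing every $p_j$ by $p_j\wedge2$.
\end{theorem}

\begin{theorem}[Sharp exponents of BRWF]\label{T4}
The map $R_m:\prod_{j=0}^mW(L^{p_j},L^{q_j})\to\Four M^{p,q}$ is bounded if and only if
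\[
\frac1p\le\rho_0,\quad q_0\le q,\qquad\text{and}\qquad\frac1q\le\rho_j,\quad q_j\le p\wedge q\quad(1\le j\le m).
\]
\end{theorem}

The hardest step in \cite{GZ} is the passage from $p_j$ to $p_j\wedge2$. There the norm of $R_m$ is discretized by Gabor frames and tested on random Fourier series over a sparse lattice. The test functions have the prescribed coefficients only up to an error, which is estimated by weighted convolution inequalities and absorbed. One then returns to the full lattice and to functions, and the process is repeated for BRWF.

We keep the idea of Guo and Zhao of using random signs, but attach the signs to the frequency-uniform pieces of the function itself. For a band-limited window, changing the signs of separated pieces leaves the modulus of the short-time Fourier transform \emph{exactly} unchanged, so no error arises. This gives a pointwise majorization, Lemma \ref{major}, which does not involve $R_m$, $p$, $q$ or the target weight. It settles BRWM and BRWF at once. The lemma is a time-frequency version of the classical fact that random signs put an $L^2$ Fourier series into every $L^r$, $r<\infty$. The square function estimate in its proof is a standard one for equally spaced frequencies; see Rubio de Francia \cite{RdF}, and see \cite{KMT} for related estimates on amalgam spaces.

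There are two further simplifications. First, the local--global characterization follows from one inequality on blocks, for all $p$ and $q$ together, and the passage from $p$ to $p\wedge q$ needs only H\"older's inequality in place of sampling. Second, we prove the sharp exponents without the self-improvement, by testing on Gaussians. This covers infinite exponents directly, whereas \cite{GZ} reaches them by complex interpolation. Dilated and chirped test functions were used for the linear problem in \cite{CN}. The decomposition into cubes, the tests with sums of bumps or with all but one argument fixed, and the H\"older argument for \eqref{c4} follow \cite{GZ}. No result of that paper is assumed.

Section 2 fixes definitions and lists the background facts. Sections 3 and 4 characterize BRWM and BRWF, and Section 5 proves the self-improvement. These three sections allow the general weights of \cite[Theorems 3.1, 4.1, 5.1, 5.2]{GZ}. Section 6 computes the sharp exponents. For the consequences for $K_\sigma$ we refer to \cite[Section 7]{GZ}.

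\medskip
\textbf{Notations:} $A\lesssim B$ means $A\le CB$ with $C$ independent of the functions, sequences and running parameters involved, and $A\sim B$ means $A\lesssim B\lesssim A$. We write $a\wedge b=\min(a,b)$, $a_+=\max(a,0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $T_af=f(\cdot-a)$ and $Q_k=k+[-\frac12,\frac12)^d$. Quasi-norms are called norms. In $\|H\|_{L^r_aL^s_b}$ the norm in $a$ is taken first, and likewise for sums.

\section{PRELIMINARIES}

\subsection{Function spaces}
The class $\Wt(\R^n)$ consists of the positive continuous functions $\mu$ such that $\mu(x+y)\lesssim\langle x\rangle^{N_0}\mu(y)$ for some $N_0$. A bounded shift of the argument changes such a weight by a bounded factor. We set $\|b\|_{\ell^s_\mu}=\|\mu b\|_{\ell^s}$ and
\[
\|f\|_{W(L^r,L^s_\mu)}=\big\|(\|f\|_{L^r(Q_k)})_{k\in\Z^d}\big\|_{\ell^s_\mu}.
\]
This norm increases with $r$ and decreases with $s$. Replacing the cubes $Q_k$ by larger concentric cubes of a fixed size gives an equivalent norm.

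Let $\widehat f(\xi)=\int f(y)e^{-2\pi iy\cdot\xi}dy$. For a window $0\ne\phi\in\Sch(\R^n)$, the short-time Fourier transform (STFT) is
\begin{equation}\label{stft}
V_\phi f(x,\xi)=\big(f\,\overline{T_x\phi}\big)^{\wedge}(\xi)
=e^{-2\pi ix\cdot\xi}\int\widehat f(\eta)\,\overline{\widehat\phi(\eta-\xi)}\,e^{2\pi ix\cdot\eta}\,d\eta .
\end{equation}
Since $V_\phi\phi$ is continuous and $V_\phi\phi(0,0)>0$, there is $\kappa\in(0,\frac14)$ such that
\begin{equation}\label{pos}
|V_\phi\phi|\gtrsim1\quad\text{on }B_\kappa\times B_\kappa .
\end{equation}
For $\Omega\in\Wt(\R^{2n})$, the modulation and Fourier modulation norms are
\[
\|f\|_{M^{p,q}_\Omega}=\|V_\phi f(x,\xi)\Omega(x,\xi)\|_{L^p_xL^q_\xi},\qquad
\|f\|_{\Four M^{p,q}_\Omega}=\|V_\phi f(x,\xi)\Omega(-\xi,x)\|_{L^p_\xi L^q_x}.
\]
The second is the $M^{p,q}_\Omega$ norm of $\Four^{-1}f$, taken with the window $\Four^{-1}\phi$. We use two basic facts, valid for all $p,q\in(0,\infty]$; see Galperin and Samarah \cite{GS}. Different Schwartz windows give equivalent norms, and
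\begin{equation}\label{incl}
\|f\|_{M^{p,q}_\Omega}\lesssim\|f\|_{M^{r,q}_\Omega}\qquad(0<r\le p).
\end{equation}

Apart from these we need only classical inequalities \cite{Gr}: those of H\"older, Young and Hausdorff--Young, Minkowski's inequality in the form
\begin{equation}\label{mink}
\|H\|_{L^r_aL^s_b}\le\|H\|_{L^s_bL^r_a}\qquad(0<r\le s\le\infty),
\end{equation}
and Khinchin's inequality. The last states that, for independent signs $\varepsilon_n$ taking the values $\pm1$ with equal probability and for $0<t<\infty$,
\begin{equation}\label{khin}
\E\Big|\sum_n\varepsilon_nc_n\Big|^t\le C_t\Big(\sum_n|c_n|^2\Big)^{t/2}.
\end{equation}

\subsection{Time-frequency representations}
Besides the coordinates $z=(z_0,\vec z)$ and $\zeta=(\zeta_0,\vec\zeta)$ on $\R^{2(m+1)d}$, we use $\bx=(x_0,\dots,x_m)$ and $\bxi=(\xi_0,\dots,\xi_m)$, where
\begin{equation}\label{coord}
x_0=z_0,\quad\xi_0=\zeta_0+z_1+\dots+z_m,\qquad x_j=z_0+\zeta_j,\quad\xi_j=z_j\quad(1\le j\le m).
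\end{equation}
This linear change of variables preserves measure. We regard each function on $\R^{2(m+1)d}$ as a function of either set of variables. Given a window $\phi\in\Sch(\R^d)$ and $f_0,\dots,f_m\in\Sch(\R^d)$, we always write
\[
F=\prod_{j=0}^m|V_\phi f_j(x_j,\xi_j)| .
\]

Let $\Phi=R_m(\phi,\dots,\phi)$. In the integral defining $V_\Phi R_m(f_0,\vec f)(z,\zeta)$, the exponentials combine to $e^{-2\pi i(y\cdot\xi_0+\sum_{j\ge1}\eta_j\cdot x_j)}$ times a unimodular constant. The integral therefore factors, and \eqref{stft} gives the known identity $|V_\Phi R_m(f_0,\vec f)|=F$; compare \cite{BGHO}. Hence, for any window $\phi$,
\begin{align}
\|R_m(f_0,\vec f)\|_{M^{p,q}_\Omega}&\sim\|F\Omega\|_{p,q},\qquad\text{where }\|H\|_{p,q}:=\|H\|_{L^p_zL^q_\zeta},\label{normM}\\
\|R_m(f_0,\vec f)\|_{\Four M^{p,q}_\Omega}&\sim\|F\omega\|_{L^p_\zeta L^q_z},\qquad\text{where }\omega(z,\zeta):=\Omega(-\zeta,z).\label{normF}
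\end{align}

\section{Characterization of BRWM: blocks in the time variables}

Let $\Omega\in\Wt(\R^{2(m+1)d})$. Put $u(\bx)=\Omega|_{\bxi=0}$ and $w(\bxi)=\Omega|_{\bx=0}$. Let $u_j(x_j)$ and $w_j(\xi_j)$ be obtained from these by setting all variables but the $j$-th equal to zero. In our coordinates, the three weight conditions of \cite{GZ} read
\[
\text{(M0)}\ \ \Omega\lesssim u(\bx)w(\bxi),\qquad
\text{(M1)}\ \ u\lesssim\prod_{j=0}^mu_j(x_j),\qquad
\text{(M2)}\ \ w\lesssim\prod_{j=0}^mw_j(\xi_j).
\]
For $k\in\Z^d$ and $\vec l\in\Z^{md}$, write $\bk=(k_0,\dots,k_m)=(k,k+l_1,\dots,k+l_m)$. Keeping the other parameters fixed, consider the following statements.
\begin{itemize}
\item[$(\mathrm R_p)$] $R_m:\prod_jW(L^{p_j},L^{q_j}_{\mu_j})\to M^{p,q}_\Omega$ is bounded.
\item[$(\mathrm L_p)$] $R_m:\prod_jL^{p_j}(B_\delta)\to M^{p,q}_w$ is bounded for some $\delta>0$.
\item[$(\mathrm G_p)$] $\big\|u(\bk)\prod_jb_j(k_j)\big\|_{\ell^p_k\ell^q_{\vec l}}\lesssim\prod_j\|b_j\|_{\ell^{q_j}_{\mu_j}}$ for all sequences $b_j$.
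\end{itemize}
By monotone convergence, it suffices to test $(\mathrm G_p)$ on nonnegative, finitely supported sequences.

\begin{theorem}\label{general}
The following implications hold.
\begin{enumerate}[(a)]
\item $(\mathrm R_p)$ implies $(\mathrm L_p)$ and $(\mathrm G_p)$.
\item Under {\rm(M0)}, $(\mathrm L_p)$ and $(\mathrm G_{p\wedge q})$ together imply $(\mathrm R_p)$.
\item Under {\rm(M1)}, $(\mathrm G_p)$ implies $(\mathrm G_{p\wedge q})$.
\item Under {\rm(M2)}, $(\mathrm L_p)$ implies $(\mathrm L_{p\wedge q})$.
\end{enumerate}
\end{theorem}

Thus $(\mathrm R_p)$ is equivalent to the conjunction of $(\mathrm L_p)$ and $(\mathrm G_p)$ if (M0) holds and either $p\le q$ or (M1) holds. If all three weight conditions hold, then
\begin{equation}\label{lower}
(\mathrm R_p)\iff(\mathrm R_{p\wedge q}).
\end{equation}
Indeed, for the forward direction apply (a), (c), (d), and then (b) with $p\wedge q$ in place of $p$. The converse is \eqref{incl}.

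In the proof we use \eqref{normM} with a window $\phi\in C_c^\infty(B_{1/8})$.

\subsection{Necessity of the local and global conditions}
\begin{proof}[Proof of Theorem \ref{general}(a)]
If every $f_j\in C_c^\infty(B_{1/2})$, then $\bx$ stays in a fixed bounded set on the support of $F$, so $F\Omega\sim Fw$. Also $\|f_j\|_{W(L^{p_j},L^{q_j}_{\mu_j})}\sim\|f_j\|_{L^{p_j}}$. This gives $(\mathrm L_p)$.

Next let $f_j=\sum_kb_j(k)T_k\phi$, with $b_j\ge0$ finitely supported. Then $\|f_j\|_{W(L^{p_j},L^{q_j}_{\mu_j})}\sim\|b_j\|_{\ell^{q_j}_{\mu_j}}$. For $|x-k|<\kappa$, only the $k$-th term contributes to $V_\phi f_j(x,\xi)$. By \eqref{pos}, $F\Omega\gtrsim u(\bk)\prod_jb_j(k_j)$ on the box
\[
|z_0-k|,\ |z_j|,\ |\zeta_0|,\ |\zeta_j-l_j|<\frac{\kappa}{m+1}\qquad(1\le j\le m).
\]
These boxes are disjoint translates of one product set, with $k$ shifting $z$ and $\vec l$ shifting $\zeta$. So $\|F\Omega\|_{p,q}$ dominates the left side of $(\mathrm G_p)$.
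\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem \ref{general}(b)]
Let $r=p\wedge q$, and consider the blocks
\[
E_{k,\vec l}=\{(z,\zeta):z_0\in Q_k,\ \zeta_j\in Q_{l_j}\text{ for }1\le j\le m\}.
\]
Every measurable $H$ satisfies
\begin{equation}\label{block}
\|H\|_{p,q}\le\Big\|\,\|\one_{E_{k,\vec l}}H\|_{p,q}\Big\|_{\ell^r_k\ell^q_{\vec l}} .
\end{equation}
To see this, split the $z_0$ integral into cubes and use $\ell^r\subset\ell^p$. Then split the $\vec\zeta$ integral into cubes, and on each of them interchange $\ell^r_k$ and $L^q_\zeta$ by \eqref{mink}.

Put $b_j(k)=\|f_j\|_{L^{p_j}(k+[-2,2]^d)}$. We claim that
\begin{equation}\label{oneblock}
\|\one_{E_{k,\vec l}}Fw\|_{p,q}\lesssim\prod_{j=0}^mb_j(k_j).
\end{equation}
Translating the $f_j$ translates $F$ in $\bx$, which affects neither $w$ nor $\|\cdot\|_{p,q}$. So $(\mathrm L_p)$ holds uniformly for functions supported in balls of radius $\delta$ with arbitrary centers. Fix finitely many $\chi_\nu\in C_c^\infty((-2,2)^d)$, each supported in such a ball, with sum $1$ on $[-\frac32,\frac32]^d$. On $E_{k,\vec l}$ we have $x_j\in k_j+[-1,1]^d$, and hence
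\[
V_\phi f_j(x_j,\xi_j)=\sum_\nu V_\phi(f_j\,T_{k_j}\chi_\nu)(x_j,\xi_j).
\]
Expanding the product $F$ and applying $(\mathrm L_p)$ to each term proves \eqref{oneblock}.

By (M0), $\Omega\lesssim u(\bk)w$ on $E_{k,\vec l}$. Now \eqref{block}, \eqref{oneblock} and $(\mathrm G_r)$ give
\[
\|F\Omega\|_{p,q}\lesssim\Big\|u(\bk)\prod_jb_j(k_j)\Big\|_{\ell^r_k\ell^q_{\vec l}}
\lesssim\prod_j\|b_j\|_{\ell^{q_j}_{\mu_j}}\lesssim\prod_j\|f_j\|_{W(L^{p_j},L^{q_j}_{\mu_j})}.\qedhere
\]
\end{proof}

\subsection{Lowering the inner exponent}
\begin{proof}[Proof of Theorem \ref{general}(c)]
Fix $i$, and take $b_j=\one_{\{0\}}$ for $j\ne i$. For each $\vec l$, at most one $k$ contributes to the left side of $(\mathrm G_p)$. So, whatever the value of $p$,
\begin{equation}\label{axis}
\|u_ib_i\|_{\ell^q}\lesssim\|b_i\|_{\ell^{q_i}_{\mu_i}}\qquad(0\le i\le m).
\end{equation}
Multiplying these inequalities and using (M1) gives $(\mathrm G_q)$.
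\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(d)]
We may assume that $p>q$ and $\phi\in C_c^\infty(B_\delta)$. Fix $i$, take $f_j=\phi$ for $j\ne i$, and let
\[
A=\{(\bx,\bxi):x_j,\xi_j\in B_\kappa\text{ for all }j\ne i\}.
\]
For fixed $\zeta$, the set of $z$ with $(z,\zeta)\in A$ has uniformly bounded measure. Indeed, by \eqref{coord}, $z_j\in B_\kappa$ for $j\ne i$. The remaining variable $z_i$ lies in $-\zeta_1+B_\kappa$ if $i=0$, and in $-\zeta_0+B_{m\kappa}$ if $i\ge1$. So \eqref{pos}, H\"older's inequality in $z$ and $(\mathrm L_p)$ give
\[
\|V_\phi f_i(x,\xi)w_i(\xi)\|_{L^q(\R^{2d})}\lesssim\|\one_AFw\|_{q,q}\lesssim\|Fw\|_{p,q}\lesssim\|f_i\|_{L^{p_i}}
\]
for every $f_i\in C_c^\infty(B_\delta)$. Multiplying these inequalities over $i$, and using (M2) and Fubini's theorem, gives $(\mathrm L_q)$.
\end{proof}

\section{Characterization of BRWF: a product formula}

Let $\omega$ be as in \eqref{normF}. Let $\omega_j(x_j,\xi_j)$ be obtained from it by setting $(x_i,\xi_i)=0$ for all $i\ne j$. Define
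\[
\|f\|_{Y_0}=\|V_\phi f\cdot\omega_0\|_{L^p_\xi L^q_x},\qquad
\|f\|_{Y_j}=\|V_\phi f\cdot\omega_j\|_{L^p_xL^q_\xi}\quad(1\le j\le m).
\]

\begin{theorem}\label{generalF}
If $R_m:\prod_jW(L^{p_j},L^{q_j}_{\mu_j})\to\Four M^{p,q}_\Omega$ is bounded, then $W(L^{p_j},L^{q_j}_{\mu_j})\subset Y_j$ for $0\le j\le m$. The converse holds if $\omega\lesssim\prod_{j}\omega_j(x_j,\xi_j)$.
\end{theorem}

\begin{proof}
We have $z=(x_0,\xi_1,\dots,\xi_m)$. For fixed $z$, the variable $\zeta$ differs from $(\xi_0,x_1,\dots,x_m)$ by a translation. Therefore
\[
\Big\|\prod_{j=0}^mH_j(x_j,\xi_j)\Big\|_{L^p_\zeta L^q_z}=\|H_0\|_{L^p_\xi L^q_x}\prod_{j=1}^m\|H_j\|_{L^p_xL^q_\xi}.
\]
Taking $H_j=|V_\phi f_j|\omega_j$ and using \eqref{normF} proves the converse. For the direct statement, fix $i$ and take $f_j=\phi$ for $j\ne i$. By \eqref{pos},
\[
F\omega\gtrsim|V_\phi f_i(x_i,\xi_i)|\,\omega_i(x_i,\xi_i)\prod_{j\ne i}\one_{B_\kappa\times B_\kappa}(x_j,\xi_j),
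\]
and the same formula gives $\|f_i\|_{Y_i}\lesssim\|R_m(f_0,\vec f)\|_{\Four M^{p,q}_\Omega}$.
\end{proof}

\section{Self-improvement by pointwise majorization}

\begin{theorem}\label{self}
Let $p_j,q_j\in(0,\infty)$ and $\Omega\in\Wt(\R^{2(m+1)d})$, and let $X$ be either $M^{p,q}_\Omega$ or $\Four M^{p,q}_\Omega$. Then $R_m:\prod_jW(L^{p_j},L^{q_j}_{\mu_j})\to X$ is bounded if and only if $R_m:\prod_jW(L^{p_j\wedge2},L^{q_j}_{\mu_j})\to X$ is bounded.
\end{theorem}

When $X=M^{p,q}_\Omega$ and (M0)--(M2) hold, \eqref{lower} allows one to replace $p$ by $p\wedge q$ as well.

\subsection{Majorants of the STFT}

\begin{lemma}\label{major}
Let $0\ne\widehat\phi\in C_c^\infty(B_{1/2})$, $r,s\in(0,\infty)$ and $\mu\in\Wt(\R^d)$. For every $f\in\Sch(\R^d)$ there are $g_\nu\in\Sch(\R^d)$, $\nu\in\{0,1,2\}^d$, such that
\[
|V_\phi f|\le\sum_\nu|V_\phi g_\nu|\ \text{ on }\R^{2d},\qquad
\|g_\nu\|_{W(L^r,L^s_\mu)}\lesssim\|f\|_{W(L^2,L^s_\mu)}.
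\]
\end{lemma}

\begin{proof}
Choose $\widehat\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Z^d}T_n\widehat\psi=1$, and define $f^n$ by $\widehat{f^n}=\widehat f\,T_n\widehat\psi$. For signs $\varepsilon_n=\pm1$, put
\[
g_\nu=\sum_{n\in\nu+3\Z^d}\varepsilon_nf^n .
\]
The series converges in $\Sch$, because $\widehat f\in\Sch$. By \eqref{stft}, $V_\phi f^n(x,\xi)$ vanishes unless $\xi\in n+(-\frac32,\frac32)^d$. These cubes are disjoint for $n\in\nu+3\Z^d$. Hence, for every choice of signs,
\[
\sum_\nu|V_\phi g_\nu|=\sum_{n\in\Z^d}|V_\phi f^n|\ge|V_\phi f| .
\]

It remains to choose the signs. We have
\[
f^n(x)=\sum_{l\in\Z^d}\int_{Q_l}f(x-y)\psi(y)e^{2\pi in\cdot y}\,dy .
\]
By the triangle inequality in $\ell^2$ and Parseval's identity on each $Q_l$, for $x\in Q_k$ and any fixed $N$,
\[
\Big(\sum_n|f^n(x)|^2\Big)^{1/2}\le\sum_l\|f(x-\cdot)\psi\|_{L^2(Q_l)}
\lesssim\sum_l\langle l\rangle^{-N}\|f\|_{L^2(Q_{k-l})}=:a_k .
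\]
Translation by $l$ has norm $\lesssim\langle l\rangle^{N_0}$ on $\ell^s_\mu$, and $\|\cdot\|_{\ell^s_\mu}^{s\wedge1}$ is subadditive. So $\|a\|_{\ell^s_\mu}\lesssim\|f\|_{W(L^2,L^s_\mu)}$ once $N>N_0+d/(s\wedge1)$.

Now take the signs at random, and let $t=\max(r,s)$. H\"older's inequality and \eqref{khin} give
\[
\E\|g_\nu\|_{L^r(Q_k)}^s\le\Big(\int_{Q_k}\E|g_\nu(x)|^t\,dx\Big)^{s/t}\lesssim a_k^s .
\]
Multiplying by $\mu(k)^s$ and summing over $k$ and $\nu$, we get
\[
\E\sum_\nu\|g_\nu\|^s_{W(L^r,L^s_\mu)}\lesssim\|f\|^s_{W(L^2,L^s_\mu)}.
\]
Some choice of signs therefore satisfies the required bound.
\end{proof}

\subsection{Self-improvement of BRWM and BRWF}

\begin{proof}[Proof of Theorem \ref{self}]
The second bound implies the first, since the amalgam norm increases with the local exponent. Assume the first, and take $\phi$ as in Lemma \ref{major}. Let $f_0,\dots,f_m\in\Sch(\R^d)$. If $p_j>2$, let $\mathcal G_j$ be the family given by the lemma for $f_j$ and $(r,s,\mu)=(p_j,q_j,\mu_j)$. If $p_j\le2$, let $\mathcal G_j=\{f_j\}$. Then
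\[
F\le\sum_{g_0\in\mathcal G_0,\dots,g_m\in\mathcal G_m}\ \prod_{j=0}^m|V_\phi g_j(x_j,\xi_j)| ,
\]
with at most $3^{(m+1)d}$ terms. The norms on the right of \eqref{normM} and \eqref{normF} are monotone in $F$. Hence
\begin{align*}
\|R_m(f_0,\vec f)\|_X&\lesssim\sum\|R_m(g_0,\vec g)\|_X
\lesssim\sum\prod_j\|g_j\|_{W(L^{p_j},L^{q_j}_{\mu_j})}\\
&\lesssim\prod_j\|f_j\|_{W(L^{p_j\wedge2},L^{q_j}_{\mu_j})}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\Omega=v\otimes1$ we have $\Omega=v_0(x_0)\prod_{j\ge1}v_j(\xi_j)$. So $u\sim v_0(x_0)$, $w\sim v'\otimes1$, and (M0)--(M2) hold. Theorem \ref{general} gives $(1)\Leftrightarrow(2)$ for all exponents, in particular for the exponents $p_j\wedge2$ and $p\wedge q$. If the $p_j,q_j$ are finite, Theorem \ref{self} and \eqref{lower} show that the two versions of (1) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
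For $\Omega=1\otimes v$ we have $\omega=v_0(x_0)\prod_{j\ge1}v_j(\xi_j)$. So $\omega\sim\prod_j\omega_j$, $Y_0=\Four M^{p,q}_{1\otimes v_0}$, and $Y_j=M^{p,q}_{1\otimes v_j}$ for $j\ge1$. Theorem \ref{generalF} gives $(1)\Leftrightarrow(2)$ for all exponents. If the $p_j,q_j$ are finite, Theorem \ref{self} shows that the two versions of (1) are equivalent.
\end{proof}

\section{Sharp exponents}

In this section all weights equal $1$.

\subsection{Upper and lower bounds for the STFT}
Let $\phi\in C_c^\infty(B_1)$, and let $t\in(0,\infty]$ satisfy $1/t\le\rho(r)$. Then $t\ge2$ and the conjugate exponent satisfies $t'\le r$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{HY}
\|V_\phi f(x,\cdot)\|_{L^t}\le\|f\,T_x\phi\|_{L^{t'}}\lesssim\|f\|_{L^r(x+B_1)}.
\end{equation}
For lower bounds we use the Gaussian window.

\begin{lemma}\label{gauss}
Let $\phi(x)=e^{-\pi|x|^2}$, $r,s\in(0,\infty]$ and $C\ge1$. There are Schwartz functions $h_\lambda$, $e_{\lambda,0}$, $e_{\lambda,1}$, bounded in $W(L^r,L^s)$ uniformly in $\lambda\ge1$, such that
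\begin{align*}
|V_\phi h_\lambda(x,\xi)|&\gtrsim\lambda^{-d\rho(r)}&&\text{for }|x|\le C,\ |\xi|\le C\lambda,\\
|V_\phi e_{\lambda,\beta}(x,\xi)|&\gtrsim\lambda^{-d/s}&&\text{for }|x|\le C\lambda,\ |\xi+\beta x|\le C.
\end{align*}
\end{lemma}

\begin{proof}
For $\alpha>0$ and $\beta\in\R$, let $\gamma_{\alpha,\beta}(x)=e^{-\pi(\alpha+i\beta)|x|^2}$ and $D=(1+\alpha)^2+\beta^2$. Completing the square gives
\[
|V_\phi\gamma_{\alpha,\beta}(x,\xi)|=D^{-d/4}\exp\Big(-\frac\pi D\big(|\xi+\beta x|^2+\alpha(1+\alpha)|x|^2+\alpha|\xi|^2\big)\Big).
\]
Take
\[
h_\lambda=\begin{cases}\lambda^{d/r}\gamma_{\lambda^2,0},&r\le2,\\ \gamma_{1,\lambda},&r>2,\end{cases}
\qquad e_{\lambda,\beta}=\lambda^{-d/s}\gamma_{\lambda^{-2},\beta}.
\]
In these three cases $D\sim\lambda^4$, $D\sim\lambda^2$ and $D\sim1$, respectively, and the exponent is bounded on the stated region. This proves the lower bounds. The norm bounds follow from $\|h_\lambda\|_{L^r(Q_k)}\lesssim e^{-c|k|^2}$ and $\|e_{\lambda,\beta}\|_{L^r(Q_k)}\lesssim\lambda^{-d/s}e^{-c|k|^2/\lambda^2}$, where $c>0$ is a constant.
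\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\emph{Necessity.} Use the Gaussian window, and let $\emptyset\ne S\subset\{0,\dots,m\}$. For $j\in S$, let $f_j$ be the function $h_\lambda$ associated with $(r,s)=(p_j,q_j)$. For $j\notin S$, let $f_j=\phi$. Fix $i\in S$ and consider the region
\begin{gather*}
|z_0|\le1,\qquad|\zeta_0|\le\lambda,\qquad|\zeta_j|\le1\quad(1\le j\le m),\\
|\xi_j|\le\lambda\quad(j\in S\setminus\{i\}),\qquad|\xi_j|\le1\quad(j\notin S).
\end{gather*}
Since $\xi_0-\xi_1-\dots-\xi_m=\zeta_0$, we have $|\xi_i|\le(m+1)\lambda$ there. So $F\gtrsim\prod_{j\in S}\lambda^{-d\rho_j}$ on the region. The admissible $\zeta$ form a set of measure $\sim\lambda^d$. For each of them, $z_0$ and $(\xi_j)_{j\ne i}$ are measure-preserving coordinates for $z$, so the admissible $z$ form a set of measure $\sim\lambda^{d(|S|-1)}$. As $\|F\|_{p,q}$ stays bounded when $\lambda\to\infty$,
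\[
\frac{|S|-1}p+\frac1q\le\sum_{j\in S}\rho_j .
\]
The choices $S=\{j\}$ and $S=\Lambda$ give \eqref{c1} and \eqref{c2}.

By Theorem \ref{general}(a), $(\mathrm G_p)$ holds. Then \eqref{axis} gives \eqref{c3}. Taking every $b_j$ to be the indicator of $\{|k|\le2\lambda\}$ gives $\lambda^{d/p+md/q}\lesssim\prod_j\lambda^{d/q_j}$, and hence \eqref{c4}.

\medskip
\emph{Sufficiency.} When $p=q$, condition \eqref{c1} implies \eqref{c2}, and \eqref{c3} implies \eqref{c4}. In view of \eqref{incl}, we may therefore assume $p\le q$. Put $\theta=1/p-1/q\ge0$. By Theorem \ref{general}(b), it suffices to prove $(\mathrm L_p)$ and $(\mathrm G_p)$.

Condition \eqref{c2} says that $\sum_j(1/p-\rho_j)_+\le\theta$, and \eqref{c1} gives $\rho_j\ge0$. So there are $t_j\in[p,\infty]$ with
\[
\frac1{t_j}\le\rho_j,\qquad\sum_{j=0}^m\Big(\frac1p-\frac1{t_j}\Big)=\theta .
\]
For instance, take $1/t_j=(1/p)\wedge\rho_j$ for $j\ge1$ and solve for $t_0$. Let $\phi,f_0,\dots,f_m\in C_c^\infty(B_1)$. Fix $z_0$ and $\vec\zeta$, which fixes $\bx$. If $p<\infty$, then $\int F^p\,d\vec z$, as a function of $\zeta_0$, is the convolution of the functions $|V_\phi f_j(x_j,\cdot)|^p$, those with $j\ge1$ being reflected. Young's inequality with exponents $t_j/p$ and $q/p$, followed by \eqref{HY}, gives
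\[
\|F\|_{L^p_{\vec z}L^q_{\zeta_0}}\le\prod_j\|V_\phi f_j(x_j,\cdot)\|_{L^{t_j}}\lesssim\prod_j\|f_j\|_{L^{p_j}}.
\]
If $p=\infty$, then $q=t_j=\infty$ and the same bound is immediate. The left side vanishes unless $(z_0,\vec\zeta)$ lies in a fixed bounded set. Interchanging $L^p_{z_0}$ and $L^q_{\zeta_0}$ by \eqref{mink}, we obtain $(\mathrm L_p)$.

Conditions \eqref{c3} and \eqref{c4} say that the numbers $1/q_j-1/q$ are nonnegative and have sum at least $\theta$. So there are $s_j\in[q_j,q]$ with $\sum_j(1/s_j-1/q)=\theta$. Since $\ell^{q_j}\subset\ell^{s_j}$, it suffices to bound the left side of $(\mathrm G_p)$ by $1$ when $b_j\ge0$ and $\|b_j\|_{\ell^{s_j}}=1$. For $q=\infty$ this is H\"older's inequality in $k$. For $q<\infty$, write $b_j=b_j^{s_j/q}\,b_j^{1-s_j/q}$. The second factor has norm $1$ in $\ell^{\sigma_j}$, where $1/\sigma_j=1/s_j-1/q$. As $1/p=1/q+\sum_j1/\sigma_j$, H\"older's inequality gives
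\[
\Big\|\prod_jb_j(k_j)\Big\|_{\ell^p_k}^q\le\sum_k\prod_jb_j(k_j)^{s_j}.
\]
The sum of the right side over $\vec l$ equals $1$. This proves $(\mathrm G_p)$.\qed

\subsection{Proof of Theorem \ref{T4}}
By the equivalence $(1)\Leftrightarrow(2)$ in Theorem \ref{T3}, it suffices to prove the following.

\begin{proposition}
Let $p,q,r,s\in(0,\infty]$.
\begin{enumerate}[(i)]
\item $W(L^r,L^s)\subset\Four M^{p,q}$ if and only if $1/p\le\rho(r)$ and $s\le q$.
\item $W(L^r,L^s)\subset M^{p,q}$ if and only if $1/q\le\rho(r)$ and $s\le p\wedge q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For sufficiency, take $\phi\in C_c^\infty(B_1)$. Under the conditions of (i), \eqref{HY} gives
\[
\|f\|_{\Four M^{p,q}}\sim\|V_\phi f\|_{L^p_\xi L^q_x}\lesssim\|f\|_{W(L^r,L^q)}\le\|f\|_{W(L^r,L^s)}.
\]
Under those of (ii), \eqref{incl}, \eqref{mink} and \eqref{HY} give
\[
\|f\|_{M^{p,q}}\lesssim\|V_\phi f\|_{L^{p\wedge q}_xL^q_\xi}\le\|V_\phi f\|_{L^q_\xi L^{p\wedge q}_x}\lesssim\|f\|_{W(L^r,L^{p\wedge q})}\le\|f\|_{W(L^r,L^s)}.
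\]
For necessity, Lemma \ref{gauss} with $C=2$ gives
\begin{gather*}
\|h_\lambda\|_{\Four M^{p,q}}\gtrsim\lambda^{d(\frac1p-\rho(r))},\qquad
\|e_{\lambda,0}\|_{\Four M^{p,q}}\gtrsim\lambda^{d(\frac1q-\frac1s)},\\
\|h_\lambda\|_{M^{p,q}}\gtrsim\lambda^{d(\frac1q-\rho(r))},\qquad
\|e_{\lambda,0}\|_{M^{p,q}}\gtrsim\lambda^{d(\frac1p-\frac1s)},\qquad
\|e_{\lambda,1}\|_{M^{p,q}}\gtrsim\lambda^{d(\frac1q-\frac1s)}.
\end{gather*}
For the last estimate, integrate over $|x+\xi|\le1$, $|\xi|\le\lambda$. Letting $\lambda\to\infty$ yields all the stated conditions.
\end{proof}

\end{document}
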